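\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Parabolic reverse H\"older classes]{A short proof of the characterizations of parabolic reverse H\"older classes}
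\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Kinnunen and Myyryl\"ainen that describes parabolic reverse H\"older weights by seven equivalent conditions. A convergent series and a telescoping sum replace the parabolic Calder\'on--Zygmund decompositions and iterated coverings. The only results quoted are the maximal function theorem and the Lebesgue differentiation theorem. The proof also relaxes the restriction $\beta<2^{-n-p}$ in two of the conditions to the optimal one, $\beta<1$.
\end{abstract}

\maketitle

\section{Introduction}

This note revisits the main theorem of Kinnunen and Myyryl\"ainen \cite[Theorem~3.1]{KM} on parabolic reverse H\"older inequalities.
These inequalities belong to the parabolic weight theory of Kinnunen and Saari \cite{KS1,KS2}, whose model on the real line is the one-sided theory of Sawyer \cite{Sawyer}, Mart\'in-Reyes, Pick and de la Torre \cite{MPT}, and Cruz-Uribe, Neugebauer and Olesen \cite{CNO}.
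Kong, Yang and Yuan \cite{KYY} have recently shown, building on \cite{KM}, that parabolic reverse H\"older weights are parabolic Muckenhoupt weights.
Similar characterizations of weak reverse H\"older inequalities are due to Anderson, Hyt\"onen and Tapiola \cite{AHT}, Kinnunen, Kurki and Mudarra \cite{KKM}, and Prats \cite{Prats}.
Those results compare concentric balls and involve no direction of time.

Fix $n\ge1$ and $1\le p<\infty$, and let $Q(x,L)\subset\mathbb R^n$ be the cube with center $x$, side length $L$ and sides parallel to the axes.
The parabolic rectangle $R=Q(x,L)\times(t-L^p,t+L^p)$ has the halves
\[
R^-=Q(x,L)\times(t-L^p,t)
\quad\text{and}\quad
R^+=Q(x,L)\times(t,t+L^p).
\]
For $1<q<\infty$, the class $RH_q^+$ consists of the weights $w$ that satisfy
\[
\biggl(\dashint_{R^-}w^q\biggr)^{1/q}\le C\dashint_{R^+}w
\]
with a constant $C$ independent of $R$.

Theorem~\ref{thm:main} lists the seven equivalent conditions of \cite{KM}.
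The difficulty is to return to $RH_q^+$ from a qualitative measure condition and from a Fujii--Wilson condition.
The proof in \cite{KM}, which is the only one we know of, uses two parabolic Calder\'on--Zygmund decompositions, a selection of disjoint shifted rectangles, a lemma on translations in time, and an iteration over infinitely many generations of coverings.
We use two direct computations instead.
In Theorem~\ref{thm:qual} the measure condition is applied to successive translates of a single rectangle, and this gives the Fujii--Wilson condition.
After $j$ translations we have gained a factor $\beta^j$ and lost only a power of $j$, so every $\beta<1$ is admissible, while \cite{KM} requires $\beta<2^{-n-p}$.
In Theorem~\ref{thm:FW} a telescoping sum leads from the Fujii--Wilson condition to $RH_q^+$.
The remaining implications are elementary.
The parabolic Gehring lemma \cite[Theorem~4.2]{KM} follows as well, see Theorem~\ref{thm:gehring}.

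Both computations have classical precedents.
Describing $A_\infty$ by averages of a small power of the weight goes back to Str\"omberg and Wheeden \cite{SW}.
Deducing the condition of Fujii \cite{Fujii} and Wilson \cite{Wilson} from such a description by the maximal function theorem is a known device, see \cite{DMO,HP}.
Iterations forward in time occur in \cite{KM,KYY}, where the rectangles shrink at each step.
The closest antecedent of Theorem~\ref{thm:FW} is the argument of Hyt\"onen, P\'erez and Rela \cite{HPR}, from which we take the idea of proving higher integrability for a dyadic maximal function by absorption.
See \cite{AHT} for the weak version and \cite{MT} for the one-sided version on the line.
Our summation is of the kind used for martingale inequalities by Garsia \cite{Garsia}, and a probabilistic approach to a parabolic Gehring lemma appears in Krylov \cite{Krylov}.
Rounding the time lengths to obtain nested partitions is standard in the parabolic theory, see \cite{KM,LMV}.

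\section{Definitions and properties of parabolic maximal functions}

This section fixes the notation and records the two quoted results.
A weight is a nonnegative locally integrable function on $\mathbb R^{n+1}$.
Integrals are taken with respect to Lebesgue measure $|\cdot|$, and we write
\[
w(E)=\int_Ew
\quad\text{and}\quad
w_E=\dashint_Ew=\frac{w(E)}{|E|}.
\]

A \emph{box} of height $h>0$ is a set $B=Q(x,h^{1/p})\times(t,t+h)$.
Its measure is $h^d$, where $d=1+n/p$.
Its forward translates are denoted by
\[
B_j=B+(0,jh),\qquad j=0,1,2,\dots.
\]
Thus the pairs $(B,B_1)$ are exactly the pairs $(R^-,R^+)$.

\begin{definition}
For $f\in L^1_{\mathrm{loc}}(\mathbb R^{n+1})$ and $z\in\mathbb R^{n+1}$, let
\[
M^+f(z)=\sup_{R^-\ni z}\dashint_{R^+}|f|
\quad\text{and}\quad
Mf(z)=\sup_{B\ni z}\dashint_B|f|,
\]
where $R$ ranges over parabolic rectangles and $B$ over boxes.
\end{definition}

Up to their boundaries, boxes are the balls of the metric $\max\{2|x-y|_\infty,(2|t-s|)^{1/p}\}$, for which Lebesgue measure is doubling.
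Two classical facts therefore apply, see \cite[Chapters~1 and~2]{Heinonen}.
The maximal function theorem states that $M$ is bounded on $L^q(\mathbb R^{n+1})$ for $1<q<\infty$.
The Lebesgue differentiation theorem states that if $f$ is locally integrable, then for almost every $z$ we have $\dashint_B|f-f(z)|\to0$ as the boxes $B\ni z$ shrink to $z$.
Since $R$ lies in a box of measure $2^d|R^+|$, it follows that for almost every $z$
\begin{equation}\label{eq:leb}
f_{R^+}\to f(z)\quad\text{as }|R|\to0\text{ with }z\in R^-.
\end{equation}

We need two simple comparisons.

\begin{lemma}
Let $w$ be a weight. If $B$ is a box, $z\in B$ and $j\ge0$, then
\begin{equation}\label{eq:shift}
w_{B_j}\le(j+1)^dMw(z).
\end{equation}
If $R$ is a parabolic rectangle and $z\in R^-$, then
\begin{equation}\label{eq:local}
M^+(w\chi_{R^-})(z)\le2^d\sup\{w_B: B\text{ is a box},\ z\in B\subset R^-\}.
\end{equation}
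\end{lemma}

\begin{proof}
If $B$ has height $h$, then $B\cup B_j$ lies in a box of height $(j+1)h$. This proves \eqref{eq:shift}, and the case $j=1$ gives $M^+\le2^dM$.
For any box $B'\ni z$, the set $B'\cap R^-$ lies in a box $B\subset R^-$ with $|B|\le|B'|$, namely a translate of $B'$ or $R^-$ itself.
Then $\dashint_{B'}w\chi_{R^-}\le w_B$, and \eqref{eq:local} follows.
\end{proof}

\section{Characterizations of parabolic reverse H\"older weights}

This section contains the main theorem and its proof.
The choice $\beta_0=2^{-n-p}$ gives \cite[Theorem~3.1]{KM}.

\begin{theorem}\label{thm:main}
Let $w$ be a weight and let $0<\beta_0\le1$.
Then conditions $(i)$--$(vii)$ below are equivalent.
In each of them, $R$ ranges over all parabolic rectangles, $E$ ranges over all measurable subsets of $R^-$, and the constants are independent of $R$ and $E$.
\begin{enumerate}[(i),topsep=5pt,itemsep=5pt]
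\item $w\in RH_q^+$ for some $q\in(1,\infty)$.

\item For some $C,\delta>0$,
\[
\frac{w(E)}{w(R^+)}\le C\biggl(\frac{|E|}{|R^-|}\biggr)^\delta.
\]

\item For each $\beta>0$ there is $\alpha\in(0,1)$ such that $|E|<\alpha|R^-|$ implies $w(E)<\beta w(R^+)$.

\item For some $\alpha\in(0,1)$ and $\beta\in(0,\beta_0)$, the bound $|E|<\alpha|R^-|$ implies $w(E)<\beta w(R^+)$.

\item For some $\alpha\in(0,1)$ and $\beta\in(0,\beta_0)$,
\[
w(R^-\cap\{\alpha w>w_{R^+}\})<\beta w(R^+).
\]

\item For some $C>0$,
\[
\int_{R^-}M^+(w\chi_{R^-})\le Cw(R^+).
\]

\item For some $C>0$,
\[
\int_{R^-}w\log^+\biggl(\frac{w}{w_{R^+}}\biggr)\le Cw(R^+).
\]
\end{enumerate}
\end{theorem}

The quotients and strict inequalities above presuppose $w(R^+)>0$, as they do in \cite{KM}.
For a rectangle with $w(R^+)=0$, both $(i)$ and $(vi)$ say that $w(R^-)=0$, and we read the other five conditions in the same way.
With this convention no positivity of $w$ is needed, and in Sections~\ref{sec:quant} and~\ref{sec:super} it suffices to consider rectangles with $w(R^+)>0$.

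The four subsections establish the implications
\[
(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(vi)\Rightarrow(i)
\quad\text{and}\quad
(i)\Rightarrow(vii)\Rightarrow(v)\Rightarrow(iv).
\]

\subsection{Quantitative measure condition}\label{sec:quant}

We start with $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)$.
If $w\in RH_q^+$ with constant $C$, then H\"older's inequality gives
\[
w(E)\le|E|^{1-1/q}\biggl(\int_{R^-}w^q\biggr)^{1/q}
\le C\biggl(\frac{|E|}{|R^-|}\biggr)^{1-1/q}w(R^+),
\]
which is $(ii)$.
From $(ii)$ we obtain $(iii)$ by choosing $\alpha$ with $C\alpha^\delta<\beta$, and $(iv)$ is a special case of $(iii)$.

\subsection{Qualitative measure condition}

The next theorem gives $(iv)\Rightarrow(vi)$.

\begin{theorem}\label{thm:qual}
Let $w$ be a weight and let $\alpha,\beta\in(0,1)$.
Suppose that $w(E)\le\beta w(R^+)$ whenever $R$ is a parabolic rectangle and $E\subset R^-$ is measurable with $|E|<\alpha|R^-|$.
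Then $w$ satisfies $(vi)$ with $C=C(n,p,\alpha,\beta)$.
\end{theorem}

\begin{proof}
Let $B$ be a box.
By Chebyshev's inequality, the set $E\subset B$ on which $\sqrt w>\frac2\alpha\dashint_B\sqrt w$ has measure at most $\frac\alpha2|B|$.
Hence $w(E)\le\beta w(B_1)$.
Integrating $w$ separately over $E$ and $B\setminus E$, we get
\begin{equation}\label{eq:step}
w_B\le\beta w_{B_1}+\frac4{\alpha^2}\biggl(\dashint_B\sqrt w\biggr)^2.
\end{equation}

Now let $R$ have side length $L$, and let $z\in B\subset R^-$, where $B$ is a box of height $h$.
Put $m=\lfloor L^p/h\rfloor$.
Then $B_0,\dots,B_m\subset R$ and $|R|\le2(m+1)^d|B|$.
We apply \eqref{eq:step} to $B_0,\dots,B_{m-1}$ in turn, and then \eqref{eq:shift} to $\sqrt w\chi_R$. This gives
\begin{align*}
w_B&\le\beta^mw_{B_m}+\frac4{\alpha^2}\sum_{j=0}^{m-1}\beta^j\biggl(\dashint_{B_j}\sqrt w\biggr)^2\\
&\le2\beta^m(m+1)^dw_R+\frac4{\alpha^2}\biggl(\sum_{j=0}^\infty\beta^j(j+1)^{2d}\biggr)M(\sqrt w\chi_R)(z)^2.
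\end{align*}
The series converges, and its sum also bounds $\beta^m(m+1)^d$.
By \eqref{eq:local}, therefore,
\[
M^+(w\chi_{R^-})\le Cw_R+CM(\sqrt w\chi_R)^2\quad\text{on }R^-.
\]
Since $M$ is bounded on $L^2$, the integral of the right-hand side over $R^-$ is at most $Cw(R)$.
Finally, the hypothesis applies to each piece of a partition of $R^-$ into $\lfloor1/\alpha\rfloor+1$ sets of equal measure, so that $w(R)\le(2+1/\alpha)w(R^+)$.
\end{proof}

\subsection{Logarithmic and superlevel conditions}\label{sec:super}

Here we check $(i)\Rightarrow(vii)\Rightarrow(v)\Rightarrow(iv)$.
If $w\in RH_q^+$ with constant $C$, then the inequality $\log^+s\le s^{q-1}/(q-1)$ gives
\[
\int_{R^-}w\log^+\biggl(\frac w{w_{R^+}}\biggr)
\le\frac{(w_{R^+})^{1-q}}{q-1}\int_{R^-}w^q
\le\frac{C^q}{q-1}w(R^+),
\]
which is $(vii)$.
Let $F=R^-\cap\{\alpha w>w_{R^+}\}$.
Condition $(vii)$ implies $w(F)\log(1/\alpha)\le Cw(R^+)$, and a small $\alpha$ yields $(v)$.
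If $(v)$ holds and $|E|<\alpha'|R^-|$, then
\[
w(E)\le w(F)+\frac{w_{R^+}}\alpha|E|<\Bigl(\beta+\frac{\alpha'}\alpha\Bigr)w(R^+).
\]
This is $(iv)$ once $\alpha'>0$ is so small that $\beta+\alpha'/\alpha<\beta_0$.

\subsection{Fujii--Wilson condition}

It remains to prove $(vi)\Rightarrow(i)$.

\begin{theorem}\label{thm:FW}
Let $w$ be a weight satisfying $(vi)$ with constant $A$.
Put $K=4^{n+p}(1+A)$ and $\eps=1/(2K^2)$.
Then every parabolic rectangle $R$ satisfies
\[
\biggl(\dashint_{R^-}w^{1+\eps}\biggr)^{1/(1+\eps)}\le2K^2\dashint_{R^+}w.
\]
\end{theorem}

\begin{proof}
For every parabolic rectangle $P$, we have $w\le M^+(w\chi_{P^-})$ almost everywhere on $P^-$ by \eqref{eq:leb}. Hence $(vi)$ gives
\begin{equation}\label{eq:forward}
w(P)\le(1+A)w(P^+).
\end{equation}

Fix $R$ with side length $L$, and put $L_k=4^{-k}L$.
For $k\ge1$, cut each spatial edge of $R^-$ into $4^k$ equal parts and its time interval into $2^{\lceil2pk\rceil+1}$ equal parts.
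Let $\D_k$ be the resulting family of cells, whose boundaries we ignore.
These partitions are nested, and the time length of a cell of $\D_k$ lies between $L_k^p/4$ and $L_k^p/2$.
For $S\in\D_k$, let $R_S$ be the parabolic rectangle with the same spatial cube and the same initial time as $S$.
Then
\begin{equation}\label{eq:geom}
S\subset R_S^-,\qquad|R_S^+|\le4|S|,\qquad
R_{S'}\subset R_S^-\quad\text{if }S'\in\D_j,\ j>k,\ S'\subset S.
\end{equation}
The last inclusion holds because $L_k^p/2+2L_j^p\le L_k^p$.
Likewise $R_S\subset R$ for $S\in\D_1$, because $2L_1^p\le L^p$.

Define functions on $R^-$ by
\[
a_k=\sum_{S\in\D_k}w_{R_S^+}\chi_S
\quad\text{and}\quad
f_k=\max\{a_1,\dots,a_k\}.
\]
Each $f_k$ is constant on the cells of $\D_k$, and $a_k\to w$ almost everywhere by \eqref{eq:leb}.
The inclusions above and \eqref{eq:forward} give $a_1\le Kw_{R^+}$ and $a_k\le Ka_{k-1}$. Thus
\begin{equation}\label{eq:growth}
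f_1\le Kw_{R^+}
\quad\text{and}\quad
f_{k-1}\le f_k\le Kf_{k-1}\quad\text{for }k\ge2.
\end{equation}
Let $1\le k\le m$ and $S\in\D_k$.
By \eqref{eq:geom}, we have $a_j\le M^+(w\chi_{R_S^-})$ on $S$ for every $j>k$.
So $f_m\le f_k+M^+(w\chi_{R_S^-})$ on $S$, and $(vi)$ for $R_S$ yields
\begin{equation}\label{eq:cond}
\int_Sf_m\le\int_Sf_k+Aw(R_S^+)\le(1+4A)\int_Sf_k\le K\int_Sf_k.
\end{equation}

Now write
\[
f_m^\eps=f_1^\eps+\sum_{k=2}^m(f_k^\eps-f_{k-1}^\eps).
\]
The $k$th term is nonnegative and constant on the cells of $\D_k$.
Multiplying by $f_m$, integrating, and using \eqref{eq:cond} and then \eqref{eq:growth}, we obtain
\[
\int_{R^-}f_m^{1+\eps}
\le K\int_{R^-}f_1^{1+\eps}+K^2\sum_{k=2}^m\int_{R^-}f_{k-1}(f_k^\eps-f_{k-1}^\eps).
\]
For $0\le s\le u$ we have
\[
s(u^\eps-s^\eps)\le\eps\int_s^u\lambda^\eps\,d\lambda\le\eps(u^{1+\eps}-s^{1+\eps}).
\]
With this bound the sum telescopes, and
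\[
\int_{R^-}f_m^{1+\eps}\le K\int_{R^-}f_1^{1+\eps}+\eps K^2\int_{R^-}f_m^{1+\eps}.
\]
Since $f_m$ is bounded and $\eps K^2=1/2$, it follows that
\[
\dashint_{R^-}a_m^{1+\eps}\le\dashint_{R^-}f_m^{1+\eps}\le2K(Kw_{R^+})^{1+\eps}.
\]
We let $m\to\infty$ and apply Fatou's lemma.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\begin{remark}
The value $\beta=1$ cannot be allowed in $(iv)$ or $(v)$.
Let
\[
w(x,t)=1+\frac1{x_1\log^2x_1}\quad\text{for }0<x_1<\tfrac12,
\]
and let $w=1$ elsewhere.
This weight is positive and independent of time, so $w(E)<w(R^-)=w(R^+)$ whenever $E\subset R^-$ and $|E|<|R^-|$.
The set in $(v)$ has measure at most $\alpha|R^-|$ by Chebyshev's inequality.
Thus the inequalities in $(iv)$ and $(v)$ hold with $\beta=1$ and any $\alpha\in(0,1)$.
However, $w^q$ is not locally integrable for any $q>1$.
\end{remark}

\section{Application to the parabolic Gehring lemma}

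In this section we deduce \cite[Theorem~4.2]{KM} by applying Theorem~\ref{thm:FW} to $w^q$.
This follows the classical principle that $w\in RH_q$ implies $w^q\in A_\infty$, see \cite{SW}.

\begin{theorem}\label{thm:gehring}
Let $1<q<\infty$, and let $w\in RH_q^+$ with constant $C_1$.
Then $w\in RH_r^+$ for some $r>q$. The exponent $r$ and the new constant depend only on $n$, $p$, $q$ and $C_1$.
\end{theorem}

\begin{proof}
Put $v=w^q$, and let $R$ be a parabolic rectangle with side length $L$.
If $B$ is a box with $z\in B\subset R^-$, then $B_1\subset R$, and \eqref{eq:shift} gives
\[
v_B\le(C_1w_{B_1})^q\le CM(w\chi_R)(z)^q.
\]
Also $v(R^-)\le C_1^qv(R^+)$ by the hypothesis and Jensen's inequality.
From \eqref{eq:local} and the boundedness of $M$ on $L^q$, we get
\[
\int_{R^-}M^+(v\chi_{R^-})\le Cv(R)\le Cv(R^+).
\]
Theorem~\ref{thm:FW} shows that $v\in RH^+_{1+\eps}$ for some $\eps>0$.
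With $r=q(1+\eps)$, every box $B$ therefore satisfies
\[
\biggl(\dashint_Bw^r\biggr)^{1/r}\le C\biggl(\dashint_{B_1}w^q\biggr)^{1/q}\le Cw_{B_2}.
\]
Up to a null set, $R^-$ is the union of $2^{n+1}$ boxes $B$ of height $L^p/2$.
Each of them has $B_2\subset R^+$, so $w_{B_2}\le2^dw_{R^+}$.
Summing the integrals of $w^r$ over these boxes gives $w\in RH_r^+$.
\end{proof}

\end{document}
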